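\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}

\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}

\title{\boldmath Bounding and removing the bias of jet energy loss measurements with dijets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The quantile ratio $Q_{AA}$ estimates the average energy lost by jets in the quark-gluon plasma directly from measured spectra. It is exact only when energy loss preserves the ordering of jets in transverse momentum, and simulations find that it comes out too small. In this work, we determine this bias from the jets that recoil against a quantile matched trigger. We prove that quantile matching always underestimates the average loss above a threshold. The recoil jets overestimate it, provided that the losses of the two jets are negatively dependent and two monotonicity conditions hold. Dijet data thus enclose the average energy loss between two measurable numbers, with no parametrization of the spectrum or of the quenching weight, no expansion in small losses and no boson tag. We establish the required dependence for convex media and, in a restricted form, for a Gaussian profile. For power law spectra and scale invariant losses we narrow the interval further. If the two losses are also independent and Poissonian, we remove the bias altogether with an exact dispersion relation in the dijet imbalance. For an exponential quenching weight with $R_{AA}=0.5$ and an average fractional loss of $0.167$, quantile matching returns $0.129$, the dijet interval is $[0.146,0.175]$, and the dispersion relation returns the true value.}

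\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

Collisions of heavy nuclei at RHIC and at the LHC create a short-lived droplet of deconfined matter, the quark-gluon plasma (QGP). Jets are produced before the droplet forms and develop while crossing it, which makes them one of the main probes of its properties~\cite{Apolinario:2022vzg}. The simplest question one can ask of this probe is how much energy it loses on average. The question is hard to answer because the transverse momentum ($p_T$) that a jet would have had in vacuum is not observed. Moreover, the jet spectrum falls so steeply that any $p_T$ selection in nucleus-nucleus (AA) collisions favours the jets that lost little~\cite{Baier:2001yt}.

Quantile matching~\cite{Brewer:2018dfs} deals with this migration by pairing AA and proton-proton (pp) momenta that have equal cumulative cross sections. The ratio of the paired momenta, $Q_{AA}$, was computed from quenching weights in~\cite{Takacs:2021bpv}. Apolin\'ario, Lu\'is, Milhano and Silva~\cite{Apolinario:2024unb} validated $1-Q_{AA}$ as a proxy for the average fractional loss in simulations with medium response, and showed that it nearly coincides with the $S_{loss}$ of~\cite{ATLAS:2023iad} (see also~\cite{Silva:2026}). Their analytic argument is of first order in the energy loss. Their comparison with $\gamma+$jet events shows that the proxy is systematically low, and the procedure offers no way to measure by how much.

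Other approaches leave this gap open. Bayesian analyses extract the whole quenching weight~\cite{He:2018gks,Zhang:2023oid,Falcao:2024}, but within a chosen parametrization, and inclusive spectra say little about large losses~\cite{Renk:2007,Falcao:2024}. Energy correlators have been combined with the nuclear modification factor $R_{AA}$ to obtain quark and gluon quenching factors~\cite{Bossi:2026}, which are again weighted by the spectrum. Dijets are sensitive to energy loss fluctuations~\cite{Milhano:2015mng}, and their two-dimensional spectrum has been unfolded~\cite{ATLAS:2022dijet}. Recently, $S_{loss}$ was extracted for leading and subleading jets and the two results were averaged~\cite{Kavak:2026}. We are not aware of a bound on, or an exact formula for, the true average loss in terms of such data.

Our starting point is that a jet trigger biases its partner in the \textit{opposite} direction. The trigger jets that survive in AA started, on average, with less momentum than the pp jets they are matched to, and so did their partners. The partners also tend to cross more plasma. Both effects are familiar from semi-inclusive measurements~\cite{ALICE:2023,He:2024trig}. We show that, once the trigger threshold is quantile matched, they combine into an inequality. This gives our main result, the two-sided bound of Eq.~\eqref{eq:main}.

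The mathematical tools we use are classical. They are the rearrangement inequality~\cite{HLP,LiebLoss}, quadrant dependence~\cite{Lehmann} and Wiener--Hopf factorization~\cite{Noble}. The idea of recovering an unknown noise from two measurements of the same quantity goes back to~\cite{Kotlarski}.

The text is arranged as follows. Section~\ref{sec:lower} shows that quantile matching gives a lower bound, and Section~\ref{sec:upper} derives the upper bound. In Section~\ref{sec:imbalance} we narrow the interval and then, for independent losses, close it. The role of the collision geometry is the subject of Section~\ref{sec:geometry}. In Section~\ref{sec:validation} all estimates are compared on solvable examples, and Section~\ref{sec:measurement} deals with experimental thresholds. We conclude in Section~\ref{sec:conclusions}. All results are analytic, and no simulation or data analysis is performed.

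\section{Quantile matching as a lower bound}
\label{sec:lower}

As in any description by quenching weights, we assign two transverse momenta to each jet: the value $P$ it would have in vacuum and the value $p$ it has in the medium. The latter includes medium response and may exceed $P$. We write $d\sigma$ for their joint cross section, of which only the two marginals can be measured. Following~\cite{Apolinario:2024unb}, AA spectra are normalized per nucleon-nucleon collision and the vacuum reference is taken to include nuclear parton distributions.

The cumulative spectra are $\Sigma^{pp}(t)=\sigma(P>t)$ and $\Sigma^{AA}(s)=\sigma(p>s)$. We take them to be continuous and strictly decreasing, with the same range and with finite mean momenta above any threshold. The quantile function $q$ is defined by~\cite{Brewer:2018dfs}
\begin{equation}\label{eq:matching}
 \Sigma^{AA}(q(t))=\Sigma^{pp}(t)\,,\qquad Q_{AA}(t)=\frac{q(t)}{t}\,.
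\end{equation}
It singles out two samples with the same cross section $N=\Sigma^{pp}(t)$,
\begin{equation}\label{eq:samples}
 \V=\{P>t\}\,,\qquad \M=\{p>q(t)\}\,.
\end{equation}
The sample $\V$ is selected before quenching and is therefore unbiased. The sample $\M$ is the one accessible in AA collisions.

By Eq.~\eqref{eq:matching}, $q(P)$ and $p$ have the same spectrum, so that $\langle q(P)\rangle_\V=\langle p\rangle_\M$. To compute $\langle p\rangle_\M-\langle p\rangle_\V$ we may subtract the constant $q(t)$ from $p$, and jets common to both samples then cancel. The remaining jets have $p>q(t)$ if they belong to $\M$ and $p\le q(t)$ if they belong to $\V$. Hence
\begin{equation}\label{eq:lower}
 \langle P-p\rangle_\V-\big\langle P\,[1-Q_{AA}(P)]\big\rangle_\V
 =\frac1N\int_{\V\triangle\M}d\sigma\,|p-q(t)|\;\ge\;0\,,
\end{equation}
where $\V\triangle\M$ contains the jets that belong to only one of the samples. This is an instance of the Hardy--Littlewood inequality~\cite{HLP}. Quantile matching thus underestimates the average loss above any threshold, for every spectrum and every mechanism of energy loss. It is exact only if the two samples coincide.

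To see how large the bias can be, consider $\Sigma^{pp}(t)\propto t^{-\nu}$ with $\nu>1$, and let $z=p/P\in[0,1]$ be independent of $P$. The differential spectrum then has index $\nu+1$. Since $\Sigma^{AA}(s)=\langle\Sigma^{pp}(s/z)\rangle$, one has the standard relations
\begin{equation}\label{eq:powerlaw}
 R_{AA}=\langle z^\nu\rangle\,,\qquad Q_{AA}=\langle z^\nu\rangle^{1/\nu}\,.
\end{equation}
For fluctuating $z$ this power mean grows with $\nu$, so $Q_{AA}$ retains a dependence on the spectral shape. From $z^\nu\le z$ and Jensen's inequality,
\begin{equation}\label{eq:inclusive}
 1-Q_{AA}\;\le\;1-\langle z\rangle\;\le\;1-R_{AA}\,.
\end{equation}
Inclusive data cannot do better. Indeed, take
\begin{equation}\label{eq:twopoint}
 z=\begin{cases} z_0 & \text{with probability } r=R_{AA}\,z_0^{-\nu}\,,\\ 0 & \text{otherwise}\,.\end{cases}
\end{equation}
Every $z_0\in[Q_{AA},1]$ gives the same AA spectrum, while $1-\langle z\rangle$ sweeps the whole interval~\eqref{eq:inclusive}. For $\nu=5$ and $R_{AA}=0.5$ this interval is $[0.129,0.5]$.

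\section{Quantile matched recoil jets as an upper bound}
\label{sec:upper}

We now keep both jets of a dijet, with momenta $(P_1,P_2)$ in vacuum and $(p_1,p_2)$ in the medium. The labels do \textit{not} mean leading and subleading. Each dijet is counted in both orders, so that $d\sigma$ is symmetric, and an absent jet has zero momentum. We call jet 1 the trigger and define $\V$ and $\M$ by applying Eq.~\eqref{eq:samples} to it. No cut is placed on jet 2.

We make three assumptions.
\begin{itemize}
\item[(A1)] Given $(P_1,P_2)$, the probability that $p_i>s$ is a function $\pi(s|P_i)$ of the jet's own vacuum momentum, and it does not decrease with $P_i$.
\item[(A2)] In vacuum, the probability that $P_2>s$ at fixed $P_1$ does not decrease with $P_1$.
\item[(A3)] The two losses are independent or negatively dependent, in the sense that for all $s_1,s_2$
\begin{equation}\label{eq:nqd}
 \Pr(p_1>s_1,\,p_2>s_2\,|\,P_1,P_2)\le\pi(s_1|P_1)\,\pi(s_2|P_2)\,.
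\end{equation}
\end{itemize}
The first is the usual existence of a quenching weight, with harder jets tending to stay harder. It allows for arbitrary fluctuations and a general $p_T$ dependence. The second can be checked in pp data. The third is negative quadrant dependence~\cite{Lehmann}. It says that a jet which lost little does not signal a partner which also lost little, and we examine it in Section~\ref{sec:geometry}.

Under these assumptions we will show that, for every $s$,
\begin{equation}\label{eq:sandwich}
 \Pr(p_2>s\,|\,\M)\;\le\;\Pr(p_2>s\,|\,\V)\;\le\;\Pr(q(P_2)>s\,|\,\V)\,.
\end{equation}
The middle term is the recoil spectrum one would see if the trigger were not quenched, as if it were a photon. It cannot be measured. The left-hand side is the AA recoil spectrum for a quantile matched trigger, and the right-hand side is the pp recoil spectrum mapped through $q$. Both can be measured.

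The proof uses one elementary fact twice (the bathtub principle~\cite{LiebLoss}). Let $f$ be non-decreasing, and let $0\le\chi\le1$ satisfy $\int d\sigma\,\chi(P)=\Sigma^{pp}(t)$. Then
\begin{equation}\label{eq:bathtub}
 \int d\sigma\,f(P)\,\chi(P)\le\int d\sigma\,f(P)\,\theta(P-t)\,.
\end{equation}
This follows by integrating $[f(P)-f(t)][\theta(P-t)-\chi(P)]\ge0$, where the term proportional to $f(t)$ integrates to zero.

For the first inequality in Eq.~\eqref{eq:sandwich}, let $f(P_1)$ be the average of $\pi(s|P_2)$ at fixed $P_1$. By (A1) and (A2) it is non-decreasing. Let $\chi(P_1)=\pi(q(t)|P_1)$. Its integral is $\Sigma^{AA}(q(t))$, which equals $\Sigma^{pp}(t)$ precisely because the threshold was quantile matched. Using (A3) and then Eq.~\eqref{eq:bathtub},
\begin{equation}\label{eq:proof1}
 \sigma(\M,\,p_2>s)\le\int d\sigma\,\chi(P_1)f(P_1)\le\int d\sigma\,\theta(P_1-t)f(P_1)=\sigma(\V,\,p_2>s)\,.
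\end{equation}
For the second inequality, let $f(P_2)=\Pr(P_1>t|P_2)$, which is non-decreasing by (A2) and symmetry. Let $\chi(P_2)=\pi(s|P_2)$, whose integral is $\Sigma^{pp}(q^{-1}(s))$. Then
\begin{equation}\label{eq:proof2}
 \sigma(\V,\,p_2>s)=\int d\sigma\,f(P_2)\chi(P_2)\le\int d\sigma\,f(P_2)\,\theta\big(P_2-q^{-1}(s)\big)=\sigma(\V,\,q(P_2)>s)\,.
\end{equation}
Dividing by $N$ completes the proof.

Integrating Eq.~\eqref{eq:sandwich} over $s$, we obtain
\begin{equation}\label{eq:main}
 \boxed{\;\big\langle P_2\,[1-Q_{AA}(P_2)]\big\rangle_\V\;\le\;\langle\bar\epsilon(P_2)\rangle_\V\;\le\;\langle P_2\rangle_\V-\langle p_2\rangle_\M\;}
\end{equation}
where $\bar\epsilon(P)$ is the true average loss of a jet of vacuum momentum $P$. The middle term is this loss averaged over the measured pp recoil spectrum, with no selection on quenching. The lower end is the estimate of~\cite{Apolinario:2024unb}. The upper end is the mean recoil momentum in pp for triggers above $t$, minus that in AA for triggers above $q(t)$. If $p$ is an increasing function of $P$, then $\M=\V$, $p=q(P)$, and the interval collapses onto the true value.

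Three remarks are useful. First, Eq.~\eqref{eq:proof2} does not use (A3). It applies equally when the trigger is a photon, $q$ is built from the $\gamma+$jet spectra, and $f$ is non-decreasing. It then states that the mean quantile momentum is at least the mean quenched momentum. This is the sign seen in Fig.~2 of~\cite{Apolinario:2024unb}, although that figure uses bins of photon momentum rather than a threshold.

Second, the bound on the mean needs much less than (A3). Repeating Eq.~\eqref{eq:proof1} with $p_2$ in place of $\theta(p_2-s)$, and keeping the connected part, gives from (A1) and (A2) alone
\begin{equation}\label{eq:withC}
 \langle\bar\epsilon(P_2)\rangle_\V\le\langle P_2\rangle_\V-\langle p_2\rangle_\M+C\,,\qquad
 C=\frac1N\int d\sigma\,\Cov\big(\theta(p_1-q(t)),\,p_2\,\big|\,P_1,P_2\big)\,.
\end{equation}
Only the sign of the single number $C$ matters.

Third, some condition on the dependence is unavoidable. If $z_1=z_2$ is drawn from Eq.~\eqref{eq:twopoint} and the vacuum dijet spectrum is a power law, all values of $z_0$ give the same AA dijet spectrum. The interval~\eqref{eq:inclusive} then cannot be improved.

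\section{Jet energy loss from the dijet imbalance}
\label{sec:imbalance}

More can be said in the scaling limit. By this we mean that the vacuum dijet cross section is homogeneous of degree $-\nu$ under a common rescaling of $P_1$ and $P_2$, with $\nu\ge2$, and that the fractions $z_i=p_i/P_i$ are independent of $(P_1,P_2)$. The vacuum imbalance is otherwise arbitrary, and the losses need not be small.

Let $x$ be the ratio of recoil to trigger momentum, which may exceed one. For $0<\mathrm{Re}\,a<\nu$ we define the ratio of per-trigger moments
\begin{equation}\label{eq:Ddef}
 D(a)=\frac{\langle x^a\rangle_{AA}}{\langle x^a\rangle_{pp}}\,,
\end{equation}
extended by continuity to isolated zeros of the denominator. Integrating over $P_1$ at fixed $P_2/P_1$ and fixed $z_i$ gives
\begin{equation}
 \int d\sigma\,\theta(p_1-t)\left(\frac{p_2}{p_1}\right)^a=\Sigma^{pp}(t)\,\langle x^a\rangle_{pp}\,\langle z_1^{\nu-a}z_2^a\rangle\,.
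\end{equation}
The vacuum imbalance and the threshold therefore cancel in $D$, and we are left with
\begin{equation}\label{eq:F}
 F(a)\equiv\langle z_1^{\nu-a}z_2^a\rangle=R_{AA}\,D(a)\,.
\end{equation}
We write $\mu(a)=\langle z^a\rangle$ for the single-jet moments.

If $\Cov(z_1^{\nu-1},z_2)\le0$, which is the condition $C\le0$ in this limit, then $F(1)\le\mu(1)\mu(\nu-1)\le\mu(1)R_{AA}^{1-1/\nu}$. Equation~\eqref{eq:main} thus takes the form
\begin{equation}\label{eq:basic}
 Q_{AA}\,D(1)\;\le\;\langle z\rangle\;\le\;Q_{AA}\,.
\end{equation}
This bound has some margin. For small fluctuations with relative variance $v$ and correlation coefficient $\rho$, a second order expansion gives
\begin{equation}
 \frac{Q_{AA}}{\langle z\rangle}\simeq1+\frac{\nu-1}{2}\,v\,,\qquad
 \frac{Q_{AA}D(1)}{\langle z\rangle}\simeq1-\frac{\nu-1}{2}\,(1-2\rho)\,v\,.
\end{equation}
To this order the two biases are equal and opposite for $\rho=0$, and Eq.~\eqref{eq:basic} survives positive correlations up to $\rho=1/2$.

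\subsection{Narrowing the interval}
\label{sec:narrow}

Both ends of Eq.~\eqref{eq:basic} can be improved. Let $Q^{\rm sum}_{AA}$ be the quantile ratio of the spectra in the scalar sum of the two momenta. Assume (A3) and the measurable condition
\begin{equation}\label{eq:cond}
 D(\nu/2)\ge\frac{\nu}{4(\nu-1)}\,D(1)\,.
\end{equation}
Then
\begin{equation}\label{eq:tight}
 Q_{AA}\,\frac{D(1)}{D(\nu/2)^{1/\nu}}\;\le\;\langle z\rangle\;\le\;Q^{\rm sum}_{AA}\,.
\end{equation}

The right-hand inequality needs no assumption on the dependence. With $w=P_1/(P_1+P_2)$, the argument leading to Eq.~\eqref{eq:powerlaw} gives
\begin{equation}
 Q^{\rm sum}_{AA}=\big\langle\,[wz_1+(1-w)z_2]^\nu\,\big\rangle^{1/\nu}\,.
\end{equation}
This is at least $\langle z\rangle$ by Jensen's inequality, and at most $Q_{AA}$ by convexity of the $\nu$-th power.

For the left-hand inequality, define
\begin{equation}
 H(u,u')=\Pr(z_1>u)\Pr(z_2>u')-\Pr(z_1>u,\,z_2>u')\,,
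\end{equation}
which is symmetric and, by (A3), non-negative. Hoeffding's identity~\cite{Lehmann} reads $\Cov(f(z_1),g(z_2))=-\int du\,du'\,f'(u)g'(u')H(u,u')$. Setting $J=\int du\,du'\,(uu')^{\nu/2-1}H\ge0$, we find
\begin{align}
 \mu(\nu/2)^2-F(\nu/2)&=\frac{\nu^2}{4}\,J\,,\\
 \mu(1)\mu(\nu-1)-F(1)&=(\nu-1)\int du\,du'\,\frac{u^{\nu-2}+u'^{\,\nu-2}}{2}\,H\;\ge\;(\nu-1)J\,,
\end{align}
where the last step compares the arithmetic and geometric means. H\"older's inequality gives $\mu(\nu-1)\le\mu(\nu/2)^{2/\nu}R_{AA}^{1-2/\nu}$. Combining the three relations,
\begin{equation}
 \mu(1)\;\ge\;\frac{F(1)}{F(\nu/2)^{1/\nu}R_{AA}^{1-2/\nu}}\times
 \frac{1+(\nu-1)J/F(1)}{\big[1+\nu^2J/(4F(\nu/2))\big]^{1/\nu}}\,.
\end{equation}
The denominator of the second factor is at most $1+\nu J/(4F(\nu/2))$, so that factor is at least one by Eq.~\eqref{eq:cond}. The first factor is the left-hand side of Eq.~\eqref{eq:tight}, which completes the proof. It improves on Eq.~\eqref{eq:basic} because $D(\nu/2)\le1$ by the Cauchy--Schwarz inequality.

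Both ends of Eq.~\eqref{eq:tight} are attained. The right one is an equality for balanced vacuum dijets with $z_1+z_2$ fixed. The left one is an equality when $z_1$ and $z_2$ are drawn independently from Eq.~\eqref{eq:twopoint}, since then $D(a)=r$ and $Q_{AA}\,r^{1-1/\nu}=rz_0$. It is therefore exact on the very family that inclusive data cannot resolve.

\subsection{An exact correction to $Q_{AA}$}
\label{sec:exact}

Suppose now that $z_1$ and $z_2$ are independent, and that energy is lost through independent emissions as in~\cite{Baier:2001yt}. If each emission multiplies the momentum by $e^{-u}$, then
\begin{equation}\label{eq:poisson}
 \mu(a)=e^{-\phi(a)}\,,\qquad\phi(a)=\delta\,a+\int\Pi(du)\,\big(1-e^{-au}\big)\,.
\end{equation}
Here $\delta\ge0$ is a continuous drag and $\Pi$ is an arbitrary emission spectrum on $(0,\infty]$ with $\int\Pi(du)\min(1,u)<\infty$. Neither is assumed known. We will show that
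\begin{equation}\label{eq:exact}
 \boxed{\;\langle z\rangle=Q_{AA}\,\exp\left[\frac{\nu-1}{2\pi}\int_{-\infty}^{+\infty}
 \frac{d\omega\;\ln D(\tfrac12+i\omega)}{(\omega^2+\tfrac14)(\nu-\tfrac12-i\omega)}\right]\;}
\end{equation}
where the logarithm is continuous in $\omega$ and real at $\omega=0$.

The function $\phi$ is analytic for $\mathrm{Re}\,a>0$. It grows at most linearly there, because $|1-e^{-au}|\le\min(2,|a|u)$. Independence turns Eq.~\eqref{eq:F} into
\begin{equation}\label{eq:split}
 \ln D(a)=-\phi(a)-\big[\phi(\nu-a)-\phi(\nu)\big]\,.
\end{equation}
The first term is analytic to the right of the line $\mathrm{Re}\,a=1/2$ and the second to its left, so they can be separated. For real $s>1/2$, integrate Eq.~\eqref{eq:split} upwards along this line against
\begin{equation}
 G_s(a)=\frac{s(\nu-s)}{a\,(a-s)(\nu-a)}\,.
\end{equation}
Since $G_s$ falls as $|a|^{-3}$, arcs at infinity do not contribute. For the bracket in Eq.~\eqref{eq:split} we close the contour to the left. The only pole there is at $a=0$, where the bracket vanishes, so the result is zero. For the first term we close to the right. For $s\ne\nu$, $G_s$ has residue $1$ at $a=s$ and $-s/\nu$ at $a=\nu$. Hence
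\begin{equation}\label{eq:allmoments}
 \frac{1}{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}da\,G_s(a)\ln D(a)=\phi(s)-\frac s\nu\,\phi(\nu)=\ln\frac{Q_{AA}^s}{\langle z^s\rangle}\,.
\end{equation}
Setting $s=1$ and using $a(a-1)=-(\omega^2+1/4)$ gives Eq.~\eqref{eq:exact}. Other values of $s$ give all integer moments of $z\in[0,1]$, and with them the full quenching weight. The derivation only used that $\ln\mu$ is analytic and grows at most linearly in the right half-plane, so it holds for any weight with these two properties.

A shared geometry makes the two losses dependent, and Eq.~\eqref{eq:exact} is then no longer exact. It does remain correct to first order in opacity, whatever the geometry. Suppose that at fixed geometry the jets radiate independently, with $\delta=0$ and a mean number of emissions at most $\lambda\ll1$. Each moment at fixed geometry is then $1+O(\lambda)$, uniformly for $\mathrm{Re}\,a>0$. The averaged $\ln\mu$ is therefore analytic and bounded, and the covariance between the two jets changes Eq.~\eqref{eq:split} by $O(\lambda^2)$ uniformly in $\omega$. As $G_1$ is integrable, the error of Eq.~\eqref{eq:exact} is $O(\lambda^2)$. The error of $Q_{AA}$ is instead $O(\lambda)$, the same order as the energy loss itself, because $\phi(\nu)/\nu<\phi(1)$.

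\subsection{Momentum dependent energy loss}
\label{sec:cholesky}

The separation above works because jets migrate in only one direction. In a binned description, this fact determines the energy loss without scale invariance or Poisson statistics.

Order the $p_T$ bins from the hardest downwards. Let $K_{ij}$ be the probability that a jet in vacuum bin $j$ ends in bin $i$, neglecting its variation within bin $j$. Assume that the two jets migrate independently, never upwards, and that $K_{jj}>0$. Then $K$ is lower triangular, and the symmetric matrices of dijet cross sections obey $S^{AA}=KS^{pp}K^{\sf T}$. This relation closes on any number of hardest bins.

If the leading principal minors of $S^{pp}$ are non-zero, it has a unique factorization $S^{pp}=T_v\Lambda_vT_v^{\sf T}$, with $\Lambda_v$ diagonal and $T_v$ lower triangular with unit diagonal. Let $K_d$ be the diagonal part of $K$. Then $S^{AA}$ has a factorization of the same type, with $T_m=KT_vK_d^{-1}$ and $\Lambda_m=K_d^2\Lambda_v$. By uniqueness,
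\begin{equation}\label{eq:cholesky}
 K=T_m\,\big(\Lambda_m\Lambda_v^{-1}\big)^{1/2}\,T_v^{-1}\,.
\end{equation}
The two dijet spectra thus fix the whole migration matrix over the measured range. We make no claim about the stability of this inversion under statistical noise.

\section{Dependence on the collision geometry}
\label{sec:geometry}

We take the two jets to lose energy independently once the production vertex and the dijet axis are fixed, and the geometry to be independent of $(P_1,P_2)$. Fluctuations of the shower, of the induced radiation and of the medium response then do not correlate the jets. Neither does flavour, if the two flavours are independent, as they are at fixed kinematics when $t$-channel exchange dominates~\cite{Combridge}.

What remains is the correlation between the amounts of matter, $L_1$ and $L_2$, that the jets cross. Moving the vertex along the axis anticorrelates them, while moving it sideways correlates them. We show that the first effect prevails for two very different profiles.

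\subsection{Convex medium}
\label{sec:convex}

Let the medium occupy a bounded convex region of the transverse plane. Fix the dijet axis and let $L_1$, $L_2$ be the distances from the vertex to the edge. The energy loss may depend on $L$ in any way such that $\pi(s|P,L)$ does not increase with $L$.

We take the vertex density to be proportional to $(L_1L_2)^\gamma$, with $\gamma\ge0$. Uniform production is $\gamma=0$. For a disc of radius $r_0$ one has $L_1L_2=r_0^2-|\mathbf r|^2$, so $\gamma=1$ is the binary collision profile of two hard spheres colliding head-on. We claim that (A3) holds for all such media, at any opacity.

Let $y$ be the coordinate across the axis and $c(y)=L_1+L_2$ the chord length, which is concave on its support. Let $W(c)$ be the length of the interval where $c(y)>c$. It is the width at height $c$ of the convex region under the graph of $c(y)$. Hence $W$ is concave where it is positive, and so it is log-concave.

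At fixed $L_1=\ell$, the coordinate $y$ has weight $(c(y)-\ell)^\gamma$. For $\gamma=0$ this gives $\Pr(L_2>m|\ell)=W(\ell+m)/W(\ell)$, which does not increase with $\ell$. For $\gamma>0$, the weight of $L_2>m$ is
\begin{equation}
 \int_{c(y)>\ell+m}dy\,\big(c(y)-\ell\big)^\gamma=m^\gamma\,W(\ell+m)+\int_m^\infty dv\,\gamma v^{\gamma-1}\,W(\ell+v)\,.
\end{equation}
As long as $W(\ell+m)>0$, and writing $R_\ell(v)=W(\ell+v)/W(\ell+m)$, it follows that
\begin{equation}
 \frac{\Pr(L_2\le m\,|\,\ell)}{\Pr(L_2>m\,|\,\ell)}=
 \frac{\int_0^m dv\,\gamma v^{\gamma-1}\,[R_\ell(v)-1]}{m^\gamma+\int_m^\infty dv\,\gamma v^{\gamma-1}\,R_\ell(v)}\,.
\end{equation}
By log-concavity, $R_\ell(v)$ is non-decreasing in $\ell$ for $v<m$ and non-increasing for $v>m$. The ratio is thus non-decreasing in $\ell$, and again $\Pr(L_2>m|\ell)$ does not increase with $\ell$. For larger $\ell$ it is zero.\footnote{This step is a special case of the stability of the hazard rate order under increasing weights~\cite{Caperaa}.}

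Consequently, the average of $\pi(s_2|P_2,L_2)$ at fixed $L_1$ is a non-decreasing function of $L_1$, whereas $\pi(s_1|P_1,L_1)$ is non-increasing. Two oppositely monotonic functions of one variable have non-positive covariance (Chebyshev's inequality). This is Eq.~\eqref{eq:nqd}.

\subsection{Gaussian profile}
\label{sec:gauss}

A diffuse edge is less favourable, because pairs emitted tangentially can both escape. Such pairs dominate in very opaque media~\cite{Dainese:2005}, and we do not expect (A3) to hold for all $s_1,s_2$. We can nevertheless prove the weaker condition that Eq.~\eqref{eq:basic} requires.

Take a medium density proportional to $e^{-|\mathbf r|^2/2}$ and a vertex density proportional to its square, as for binary collisions. Let $L_i$ be the line integral of the density along jet $i$. This is the quantity that controls radiative loss under longitudinal expansion. We work in the scaling limit, with $\langle z^a\rangle=e^{-L\phi(a)}$ at fixed $L$ and any $\phi$ of the form~\eqref{eq:poisson}. We claim that
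\begin{equation}\label{eq:gausscond}
 R_{AA}\,D(1)\ge0.3\quad\Longrightarrow\quad\Cov(z_1^{\nu-1},z_2)\le0\,.
\end{equation}
The condition on the left is measurable. For $R_{AA}=0.5$ it only asks that $\langle x\rangle$ drop by no more than $40\%$ from pp to AA.

Normalize the line integrals so that $L_1=YU$ and $L_2=Y(1-U)$, with $Y=e^{-y^2/2}$ and $U=\Phi(\xi)$. Here $\Phi$ is the standard normal distribution function, and the vertex coordinates $\xi,y$ are independent Gaussians of variance $1/2$. Standard Gaussian integrals give
\begin{equation}\label{eq:gaussmom}
 \langle Y^k\rangle=(1+k/2)^{-1/2}\,,\qquad\Var\,U=\frac{\arcsin(1/3)}{2\pi}\,.
\end{equation}
Set $\alpha=\phi(\nu-1)$, $\beta=\phi(1)$ and $\kappa=(\alpha+\beta)/2$. We need the covariance of $f=e^{-\alpha L_1}$ and $g=e^{-\beta L_2}$, which we split into a part at fixed $Y$ and a part due to the variation of $Y$.

At fixed $Y$, introduce an independent copy $U'$, with $d=U-U'$ and $m=(U+U'-1)/2$. Then
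\begin{align}\label{eq:along}
 \Cov(f,g|Y)&=-2e^{-\kappa Y}\Big\langle e^{(\beta-\alpha)Ym}\sinh\frac{\alpha Yd}{2}\,\sinh\frac{\beta Yd}{2}\Big\rangle\nonumber\\
 &\le-\alpha\beta\,Y^2e^{-\kappa Y}\,\Var\,U\,.
\end{align}
In the last step we used that the distribution is even in $m$ at fixed $d$, which turns the exponential into a hyperbolic cosine.

For the second part, let $\bar f(Y)$ and $\bar g(Y)$ be the averages over $U$, and let $h(u)=\int_0^1dv\,e^{-uv}$. The function $\bar f$ is convex and decreasing, with $\bar f(0)=1$ and $\bar f(Y)\ge e^{-\alpha Y/2}$. For $Y'<Y$ it therefore obeys
\begin{equation}
 0\le\bar f(Y')-\bar f(Y)\le(Y-Y')\,\frac{1-\bar f(Y)}{Y}\le(Y-Y')\,\frac\alpha2\,h(\alpha Y/2)\,,
\end{equation}
and likewise for $\bar g$. Chebyshev's inequality and $Y\le1$ give
\begin{equation}
 h(\alpha Y/2)\,h(\beta Y/2)\le h(\kappa Y)\le e^{-\kappa Y}h(-\kappa)\,.
\end{equation}
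Now let $Y'$ be an independent copy of $Y$, and let $\eta(Y)$ be the average of $(1-Y'/Y)^2\,\theta(Y-Y')$ over $Y'$. It increases with $Y$ and satisfies $\langle Y^2\eta\rangle=\Var\,Y$. Hence
\begin{equation}\label{eq:across}
 \Cov(\bar f,\bar g)\le\frac{\alpha\beta}{4}\,h(-\kappa)\,\langle Y^2e^{-\kappa Y}\eta(Y)\rangle
 \le\frac{\alpha\beta}{4}\,h(-\kappa)\,\langle Y^2e^{-\kappa Y}\rangle\,\frac{\Var\,Y}{\langle Y^2\rangle}\,,
\end{equation}
where the last step is Chebyshev's inequality with weight $Y^2$. Adding Eq.~\eqref{eq:across} to the average of Eq.~\eqref{eq:along}, the total covariance is non-positive if
\begin{equation}
 h(-\kappa)=\frac{e^\kappa-1}{\kappa}\;\le\;\frac{4\,\Var\,U\,\langle Y^2\rangle}{\Var\,Y}=3.78\ldots
\end{equation}
The left-hand side increases with $\kappa$ and equals $3.77\ldots$ at $\kappa=9/4$, so the condition holds for $\kappa\le9/4$.

It remains to exclude $\kappa>9/4$. In that case H\"older's inequality gives $F(1)=\langle fg\rangle\le\langle e^{-2\kappa L}\rangle\le\langle e^{-9L/2}\rangle$. Writing $1-e^{-u}=u\,h(u)$, and applying Jensen's inequality to the convex function $h$ with weight $L$,
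\begin{equation}
 \langle e^{-9L/2}\rangle\le1-\frac{\langle L\rangle^2}{\langle L^2\rangle}\left[1-\exp\left(-\frac{9\langle L^2\rangle}{2\langle L\rangle}\right)\right]=0.297\ldots
\end{equation}
Here $\langle L\rangle=1/\sqrt6$ and $\langle L^2\rangle=0.2150\ldots$ follow from Eq.~\eqref{eq:gaussmom}. Since $F(1)=R_{AA}D(1)$, this proves Eq.~\eqref{eq:gausscond}.

\section{Validation on solvable quenching weights}
\label{sec:validation}

We compare the estimates on four weights that all have $\nu=5$ and $R_{AA}=1/2$, so that inclusive spectra cannot tell them apart. The first two are the extremes of Eq.~\eqref{eq:twopoint}, with independent jets: a fixed loss, and an all-or-nothing loss. The other two have an exponential distribution in $-\ln z$, with
\begin{equation}
 \Pr(z_1<u,\,z_2<u')=(uu')^5\,\big[1-\zeta\,(1-u^5)(1-u'^5)\big]\,.
\end{equation}
For $\zeta=0$ the jets are independent and Poissonian, with $\phi(a)=\ln(1+a/5)$. For $\zeta=1$ they satisfy (A3), and the correlation coefficient of $\ln z_1$ and $\ln z_2$ is $-1/4$. In both cases $\langle z\rangle=5/6$ and
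\begin{equation}
 F(a)=\frac{25}{(5+a)(10-a)}\left[1-\zeta\,\frac{a(5-a)}{(10+a)(15-a)}\right]\,.
\end{equation}
For $Q^{\rm sum}_{AA}$ only, we take the vacuum dijets to be balanced, so that $(Q^{\rm sum}_{AA})^5=[R_{AA}+5F(1)+10F(2)]/16$. For $\zeta=1$, $\ln D$ has the form~\eqref{eq:split} with $\phi$ replaced by $\ln(1+a/5)+\ln(1+a/10)$. The right-hand side of Eq.~\eqref{eq:exact} then equals $(25/33)(3/2)^{1/5}$.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c|c|c}
 Quenching weight & True & $1-Q_{AA}$ & Eq.~\eqref{eq:basic} & Eq.~\eqref{eq:tight} & Eq.~\eqref{eq:exact}\\\hline
 Fixed loss & 0.129 & 0.129 & $[0.129,0.129]$ & $[0.129,0.129]$ & 0.129\\
 All or nothing & 0.500 & 0.129 & $[0.129,0.565]$ & $[0.233,0.500]$ & 0.500\\
 Exponential, $\zeta=0$ & 0.167 & 0.129 & $[0.129,0.194]$ & $[0.146,0.175]$ & 0.167\\
 Exponential, $\zeta=1$ & 0.167 & 0.129 & $[0.129,0.215]$ & $[0.151,0.190]$ & 0.178
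\end{tabular}
\caption{Average fractional energy loss $1-\langle z\rangle$ and its estimates, evaluated from the closed forms in the text. Inclusive data alone allow $[0.129,0.500]$ in all four cases. The last entry of the last row applies Eq.~\eqref{eq:exact} outside its assumption of independence.}
\label{tab:examples}
\end{table}

The results are collected in Table~\ref{tab:examples}, and Eq.~\eqref{eq:cond} holds in every row. For the exponential weights, $1-Q_{AA}$ is $22\%$ too small. The interval~\eqref{eq:tight} excludes this value and is about ten times narrower than the one allowed by inclusive data. The dispersion relation is exact in the three independent cases, and is $7\%$ too large in the anticorrelated one.

\section{Towards a dijet measurement}
\label{sec:measurement}

The input to Eq.~\eqref{eq:main} is the inclusive jet spectrum together with the symmetrized two-dimensional dijet spectrum, which has been unfolded in~\cite{ATLAS:2022dijet}. Two changes with respect to that analysis are needed. Triggers without a reconstructed partner must be kept in the normalization, and no cut may be placed on the imbalance. Either selection would bring back the bias we are trying to remove.

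A reconstruction threshold $s_0$ in AA collisions does not spoil the bounds. Equation~\eqref{eq:sandwich} orders the averages of any non-decreasing function of the recoil momentum. Applying it to $p\,\theta(p-s_0)\le p$ and to $\max(p,s_0)\ge p$ gives
\begin{equation}\label{eq:threshold}
 \big\langle P_2-\max(q(P_2),s_0)\big\rangle_\V\;\le\;\langle\bar\epsilon(P_2)\rangle_\V\;\le\;\langle P_2\rangle_\V-\big\langle p_2\,\theta(p_2-s_0)\big\rangle_\M\,.
\end{equation}
No AA jet below $s_0$ is needed, and the price is only a wider interval.

The dispersion relation is more demanding, because $D(\frac12+i\omega)$ becomes a ratio of small numbers at large $\omega$. The integral can be truncated with a controlled error. Equations~\eqref{eq:poisson} and~\eqref{eq:split} give
\begin{equation}
 \ln D(a)=-\int\Pi(du)\,\big(1-e^{-au}\big)\big(1-e^{-(\nu-a)u}\big)\,.
\end{equation}
On the contour, $|1-e^{-au}|\le2|a|(1-e^{-u/2})$ and the second factor is at most $2$ in modulus. Hence $|\ln D|\le4|a|\,\phi(1/2)\le4|a|\,\phi(1)$. Dropping the region $|\omega|>\Omega$ from Eq.~\eqref{eq:exact} therefore changes $\ln\langle z\rangle=-\phi(1)$ by a fraction of at most $4(\nu-1)/(\pi\Omega)$.

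\section{Conclusions}
\label{sec:conclusions}

In this work we turned the quantile proxy for jet energy loss into one end of a measurable interval. Quantile matching always underestimates the average loss above a threshold, and for power law spectra inclusive data leave the true value anywhere between $1-Q_{AA}$ and $1-R_{AA}$. The missing information is carried by the second jet of the event. Under assumptions (A1)--(A3), the jets recoiling against a quantile matched trigger overestimate the loss. Equation~\eqref{eq:main} thus bounds it on both sides without a parametrization of the spectrum or of the quenching weight.

In the scaling limit, one further moment of the imbalance and the spectrum of the summed momenta give the narrower interval~\eqref{eq:tight}, both ends of which are attained. For independent Poissonian losses, Eq.~\eqref{eq:exact} removes the bias exactly, and it remains correct to first order in opacity for any geometry. For independent migration between bins, Eq.~\eqref{eq:cholesky} recovers the full $p_T$ dependence.

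The main limitation concerns the dependence between the two losses, which dijet data alone cannot fix. We proved (A3) for convex media with a family of vertex distributions. For a Gaussian profile we proved only the weaker condition behind Eq.~\eqref{eq:basic}. We have not treated realistic fluctuating profiles. Mixing centralities, orientations to the event plane or correlated flavours can add positive covariance, which argues for narrow event classes. For the mean loss, all such effects enter through the single number $C$ of Eq.~\eqref{eq:withC}. Evaluating it in event generators such as those used in~\cite{Apolinario:2024unb} is the natural step before applying the upper bound to data.

\end{document}
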